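# A short proof of the Feynman graph expansion for convolution semigroups

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Gottschalk, Smii and Thaler that expands the solution of a translation-invariant pseudo-differential Cauchy problem in generalized Feynman graphs. The Fourier multiplier is replaced by its Taylor polynomial, and a dilation shows that the error is negligible. The graphs then arise from the product rule. No positivity of the convolution kernel is required. We also reprove the connected graph expansion of the logarithm and the Borel summability theorem, the latter by writing down the Borel transform. The large diffusion expansion of Lévy densities follows.

*Keywords:* Borel summability; convolution semigroups; Feynman graphs and rules; Lévy distributions; moment asymptotic expansion

## 1. Introduction and overview

Transition densities of Lévy processes can rarely be written down, so one looks for expansions whose terms are easy to compute. Gottschalk, Smii and Thaler [6] obtained such expansions from a theorem on the Cauchy problem

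$$
\partial_t\Phi_t^\beta=\Psi(\nabla)\Phi_t^\beta,\qquad \Phi_0^\beta=f_\beta:=e^{-\beta V}\quad\text{on }\mathbb R^d,\qquad \beta>0. \tag{1}
$$

Here $\Psi(\nabla)$ is a pseudo-differential operator with constant coefficients, and

$$
V(x)=\sum_{p=0}^{\bar p}\langle\lambda^{(p)},x^{\otimes p}\rangle \tag{2}
$$

is a real polynomial of even degree $\bar p\ge2$. The tensors $\lambda^{(p)}$ are symmetric, and $\langle\lambda^{(\bar p)},x^{\otimes\bar p}\rangle>0$ for $x\neq0$.

Their main result ([6], Theorem 2.11) states that $\Phi_t^\beta$ has an asymptotic series in $\beta$ whose coefficients are sums over the generalized Feynman graphs of [2]. They also show that the connected graphs give the logarithm (Theorem 2.17). For quadratic $V$ and Lévy generators with bounded jumps, they prove Borel summability (Theorem 2.21). We prove all three statements in their full generality.

When the convolution kernel is a probability measure, asymptoticity follows by differentiating under an expectation. This is the argument of [2], Lemma 2.2. It also underlies the remainder estimate of Hamdiken and Smii ([7], Section 3), who treat more general initial data but assume a Lévy symbol. It does not give the theorem of [6], where the kernel is only a distribution. Already for $\Psi(\nabla)=\partial_x^3$ the kernel is not a finite measure.

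For the general case, [6] proves differentiability in $\beta$ in the Schwartz topology. It then computes the limit of every $\beta$-derivative at $0$ by means of approximate identities (Lemmas A.1–A.3 there). We avoid these steps by expanding the multiplier first. This reduces the problem to a differential operator of finite order, for which the series converges. The companion results simplify as well. One recursion replaces the block truncated moments of [6], and an explicit Borel transform replaces both the Bell number asymptotics and the appeal to Sokal's theorem.

The ingredients are classical, and our contribution is their arrangement. Expanding a Fourier transform at the origin against a dilated test function is the idea of the moment asymptotic expansion [3, 4]. The dilation we use already occurs in [6], Appendix A.1. The combinatorial steps are the partition form of Faà di Bruno's formula [8] and the exponential formula ([11], Section 5.1), and both are proved where needed. The Bessel kernel of Section 2.4 is the standard Borel transform of an exponential. Hargé [9] uses it, on the same parabolic domains, for heat kernels.

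Section 2.1 contains the analysis needed for the main theorem, which is proved in Section 2.2. Sections 2.3 and 2.4 treat the logarithm and Borel summability, and Section 3 deduces the expansion of Lévy densities. The Appendix, on which nothing else depends, adds the Borel summability of the logarithm.

## 2. The semigroup and its graph expansion

### 2.1. The asymptotic series

As in [6], we normalize $\Psi(0)=0$ and assume the following of the function $\mathbb R^d\ni\xi\mapsto\Psi(i\xi)\in\mathbb C$:

- (P1) it is analytic near $0$;
- (P2) $\Re\Psi(i\xi)\le c\log(1+|\xi|)$ for some $c>0$;
- (P3) it is smooth, and all its derivatives are polynomially bounded.

We normalize the Fourier transform on the Schwartz space $\mathcal S$ by $g(x)=\int e^{i\langle x,\xi\rangle}\hat g(\xi)\,d\xi$. It turns (1) into the ordinary differential equations $\partial_t\hat\Phi_t^\beta(\xi)=\Psi(i\xi)\hat\Phi_t^\beta(\xi)$. By (P2) and (P3), multiplication by $e^{t\Psi(i\xi)}$ preserves $\mathcal S$. Hence the unique $\mathcal S$-valued solution of (1) is

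$$
\Phi_t^\beta(\phi)=\int_{\mathbb R^d}e^{W(i\xi)}\hat f_\beta(\xi)\,d\xi,\qquad W(\xi):=\langle\phi,\xi\rangle+t\Psi(\xi). \tag{3}
$$

From now on $t>0$ and $\phi\in\mathbb R^d$ are fixed, and (P3) will not be used again.

We write $h(\beta)\sim\sum_m b_m\beta^m$ if $h(\beta)=\sum_{m<N}b_m\beta^m+O(\beta^N)$ as $\beta\searrow0$, for every $N$. This is the meaning given in [6] to an expansion in powers of $V$.

**Proposition 2.1.** *We have*

$$
\Phi_t^\beta(\phi)\sim\sum_{m=0}^\infty\frac{(-\beta)^m}{m!}\,\big(V^m(\nabla)e^W\big)(0). \tag{4}
$$

**Proof.** It suffices to consider $N$ so large that $n:=\bar pN\ge ct$. Let $T$ be the Taylor polynomial of $e^W$ at $0$ consisting of the terms of degree less than $n$. Then

$$
|e^{W(i\xi)}-T(i\xi)|\le C|\xi|^n\qquad\text{for all }\xi\in\mathbb R^d.
$$

Near $0$ this is Taylor's theorem. Away from $0$ it holds because $|e^{W(i\xi)}|\le(1+|\xi|)^{ct}$ and $\deg T<n$. Inserting this into (3) gives

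$$
\big|\Phi_t^\beta(\phi)-(T(\nabla)f_\beta)(0)\big|\le C\int|\xi|^n|\hat f_\beta(\xi)|\,d\xi. \tag{5}
$$

Write $\beta=\varepsilon^{\bar p}$ with $0<\varepsilon\le1$. Then $f_\beta(x)=g_\varepsilon(\varepsilon x)$, where

$$
g_\varepsilon(y)=\exp\Big(-\sum_{p=0}^{\bar p}\varepsilon^{\bar p-p}\langle\lambda^{(p)},y^{\otimes p}\rangle\Big).
$$

This polynomial sum has bounded coefficients and a fixed positive leading form. So every derivative of $g_\varepsilon$ is $O(e^{-|y|})$, uniformly in $\varepsilon$. The $g_\varepsilon$ are therefore bounded in $\mathcal S$, and so are the $\hat g_\varepsilon$. Consequently the right-hand side of (5) equals

$$
C\varepsilon^n\int|\eta|^n|\hat g_\varepsilon(\eta)|\,d\eta=O(\beta^N).
$$

Finally, $(T(\nabla)e^{-\beta V})(0)$ is an entire function of $\beta$, and its coefficient of $(-\beta)^m/m!$ is $(T(\nabla)V^m)(0)$. Any two polynomials satisfy $(P(\nabla)Q)(0)=(Q(\nabla)P)(0)$, as one checks on monomials. For $m<N$ we have $\deg V^m<n$, and hence

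$$
(T(\nabla)V^m)(0)=(V^m(\nabla)T)(0)=(V^m(\nabla)e^W)(0).\qquad\square
$$

### 2.2. Graphs from the product rule

We recall the graphs and rules of [6]. Put $C^{(n)}_{X_1\cdots X_n}=\partial_{X_1}\cdots\partial_{X_n}\Psi(0)$.

***Definition 2.2.*** A *Feynman graph of order $m$* has $m$ labeled *full* vertices, the $j$th of which carries $p_j\in\{0,\dots,\bar p\}$ labeled legs. Each leg is joined to one unlabeled *empty* vertex. An empty vertex is either *inner*, and meets at least one leg, or *outer*, and meets exactly one. The set of these graphs is $\bar F(m)$.

To obtain the *value* $\mathcal V[G]$ of a graph $G$, give each leg an index in $\{1,\dots,d\}$. Multiply the following factors, and sum over all indices:

1. $\lambda^{(p)}_{X_1\cdots X_p}$ for each full vertex whose legs have indices $X_1,\dots,X_p$;
2. $tC^{(n)}_{X_1\cdots X_n}$ for each inner empty vertex meeting legs with indices $X_1,\dots,X_n$;
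3. $\phi_X$ for each outer empty vertex meeting a leg with index $X$.

The empty graph has value $1$.

Since an unlabeled vertex is specified by the legs it meets, a graph with given $p_1,\dots,p_m$ is a partition of the set of legs in which some singletons are marked as outer.

Two conventions need comment. First, $C^{(n)}$ is the derivative tensor, as in (11)–(12) of [6]. Equation (2) there should carry a factor $1/n!$. Second, [6] prints $-\phi_X$ in rule 3, which produces the expansion of $\Phi_t^\beta(-\phi)$. The example $\Psi(\nabla)=\partial_x$, with solution $f_\beta(\phi+t)$, shows that the plus sign is the correct one. Both adjustments are also made in [7].

**Theorem 2.3 (Main theorem).** *Under* (P1)–(P3), *the solution of* (1) *satisfies*

$$
\Phi_t^\beta(\phi)\sim\sum_{m=0}^\infty\frac{(-\beta)^m}{m!}A_m,\qquad A_m:=\sum_{G\in\bar F(m)}\mathcal V[G]. \tag{6}
$$

**Proof.** Multiply out $V^m(\nabla)$. A term is given by $m$ full vertices with a set $\Omega$ of legs and an index $X_\ell$ for each $\ell\in\Omega$. It equals the product of the factors in rule 1 times $\partial_\Omega$, where $\partial_I:=\prod_{\ell\in I}\partial_{X_\ell}$. By induction on $|\Omega|$,

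$$
\partial_\Omega e^W=e^W\sum_{\mathcal I\text{ partition of }\Omega}\ \prod_{I\in\mathcal I}\partial_IW,
$$

because a further derivative either falls on $e^W$ and opens a new block, or falls on some $\partial_IW$ and joins that block.

At the origin $e^W=1$. Moreover, $\partial_IW(0)$ is the factor of rule 2, plus the factor of rule 3 when $I$ is a singleton. Choosing one of these two summands for every singleton amounts to marking it inner or outer. Thus $(V^m(\nabla)e^W)(0)=A_m$, and (6) is (4). $\square$

### 2.3. The logarithm

Let $K_m$ be the sum of $\mathcal V[G]$ over the connected graphs in $\bar F(m)$. Since $\Phi_t^\beta(\phi)\to1$, its principal logarithm is defined for small $\beta$.

**Theorem 2.4.** *Under* (P1)–(P3),

$$
\log\Phi_t^\beta(\phi)\sim\sum_{m=1}^\infty\frac{(-\beta)^m}{m!}K_m. \tag{7}
$$

**Proof.** The value of a graph is the product of the values of its components. Sort the graphs of order $m+1$ by the $k$ other full vertices in the component of the first one. This gives

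$$
A_{m+1}=\sum_{k=0}^m\binom mk K_{k+1}A_{m-k}.
$$

For the formal series $A(s)=\sum_{m\ge0}A_ms^m/m!$ and $K(s)=\sum_{m\ge1}K_ms^m/m!$, this says $A'=K'A$. As $A(0)=1$, we get $K=\log A$. Now substitute (6) into the Taylor expansion of the logarithm at $1$. $\square$

### 2.4. The Borel transform

Let $\Psi$ be a Lévy symbol,

$$
\Psi(-i\xi)=i\langle a,\xi\rangle-\langle\xi,D\xi\rangle+z\int(e^{i\langle y,\xi\rangle}-1)\,dr(y), \tag{8}
$$

with $a\in\mathbb R^d$, $D$ positive semidefinite, $z\ge0$ and $r$ a probability measure on $\mathbb R^d\setminus\{0\}$. In [6], Theorem 2.21, $r$ has compact support. We need only

$$
\int e^{\delta|y|}\,dr(y)<\infty\qquad\text{for some }\delta>0. \tag{9}
$$

Then (P1) and (P3) follow by differentiation under the integral, and (P2) holds because $\Re\Psi(i\xi)\le0$.

**Theorem 2.5.** *Assume* (8) *and* (9), *and let $V$ be a positive definite quadratic form. There are $M,\kappa>0$ such that the following hold.*

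(i) *The function $\beta\mapsto\Phi_t^\beta(\phi)$ extends to an analytic function $h$ on $\{\Re\zeta>0\}$, and there, for all $N\ge0$,*

$$
\Big|h(\zeta)-\sum_{m<N}\frac{(-\zeta)^m}{m!}A_m\Big|\le M\kappa^{-2N}N!\,|\zeta|^N.
$$

(ii) *The series $B(\tau)=\sum_m(-\tau)^mA_m/(m!)^2$ converges for $|\tau|<\kappa^2$. It continues analytically to $\{\operatorname{dist}(\tau,\mathbb R_+)<\kappa^2\}$, where $|B|\le M$.*

(iii) *For $\Re\zeta>0$,*

$$
h(\zeta)=\frac1\zeta\int_0^\infty e^{-\tau/\zeta}B(\tau)\,d\tau.
$$

*In particular, $\Phi_t^1(\phi)=\int_0^\infty e^{-\tau}B(\tau)\,d\tau$.*

**Proof.** Let $Z$ have characteristic function $e^{t\Psi(-i\xi)}$, and put $\rho=V(\phi-Z)^{1/2}$. By (3) and Fubini's theorem, $\Phi_t^\beta(\phi)=\mathbb Ef_\beta(\phi-Z)$. So $h(\zeta):=\mathbb Ee^{-\zeta\rho^2}$ is the required extension.

The variable $Z$ is the sum of a Gaussian vector and an independent compound Poisson vector $Y$, and

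$$
\mathbb Ee^{\delta|Y|}\le\exp\Big(tz\int(e^{\delta|y|}-1)\,dr(y)\Big)<\infty.
$$

Since $V^{1/2}$ is a norm, $M:=\mathbb Ee^{2\kappa\rho}$ is finite for some $\kappa>0$. Squaring $(\kappa\rho)^m/m!\le e^{\kappa\rho}$ gives

$$
\mathbb E\rho^{2m}\le M\kappa^{-2m}(m!)^2. \tag{10}
$$

(i) For $\Re w\ge0$, the Taylor remainder of order $N$ of $e^{-w}$ is at most $|w|^N/N!$ in modulus. Taking $w=\zeta\rho^2$ and using (10), we obtain (i) with $\mathbb E\rho^{2m}$ in place of $A_m$. Asymptotic coefficients are unique, so $A_m=\mathbb E\rho^{2m}$ by Theorem 2.3.

(ii) Consider the entire function

$$
J(u)=\sum_{m=0}^\infty\frac{(-u)^m}{(m!)^2}=\frac1\pi\int_0^\pi\cos(2\sqrt u\sin\theta)\,d\theta,
$$

which is the Bessel function $J_0(2\sqrt u)$. The second equality follows by expanding the cosine, and it shows that $|J(u)|\le e^{2|\Im\sqrt u|}$. By (10), the series $B$ converges for $|\tau|<\kappa^2$, and

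$$
B(\tau)=\mathbb EJ(\tau\rho^2). \tag{11}
$$

On the region $|\Im\sqrt\tau|<\kappa$, the integrand is dominated by $e^{2\kappa\rho}$. So the right-hand side of (11) is analytic and bounded by $M$ there. This region contains the one in (ii), because $2(\Im\sqrt\tau)^2=|\tau|-\Re\tau\le2\operatorname{dist}(\tau,\mathbb R_+)$.

(iii) For $\zeta>0$, termwise integration, which converges absolutely, gives

$$
\frac1\zeta\int_0^\infty e^{-\tau/\zeta}J(\tau\rho^2)\,d\tau=e^{-\zeta\rho^2}.
$$

Take expectations, using $|J|\le1$ on $\mathbb R_+$ to apply Fubini's theorem. This proves (iii) for $\zeta>0$, and both sides are analytic for $\Re\zeta>0$. $\square$

If $r$ has compact support, every $\kappa$ is admissible. In that case $B$ is entire and no analytic continuation is needed.

## 3. Application to Lévy densities

Take $D=\mu\mathbf 1$ with $\mu>0$ in (8), and let $u_t$ be the density at time $t$ of the Lévy process started at $0$. Set $V(x)=|x|^2$ and $\beta=1/(4\mu t)$. Form $A_m$, $K_m$ and $B$ from this $V$ and from the symbol $\Psi^{\rm jump}$ obtained by setting $D=0$.

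Only full vertices with two legs now contribute. Each can be drawn as a labeled directed edge carrying a single index, which gives the graphs of [6], Corollary 2.12. We recover Theorem 3.1 and Corollary 3.2 of that paper.

**Corollary 3.1.** *If the Fourier transform of $r$ is analytic at $0$, then, as $\mu\to\infty$,*

$$
\Big(\frac\pi\beta\Big)^{d/2}u_t(\phi)\sim\sum_{m\ge0}\frac{(-\beta)^m}{m!}A_m,
\qquad
\log\Big[\Big(\frac\pi\beta\Big)^{d/2}u_t(\phi)\Big]\sim\sum_{m\ge1}\frac{(-\beta)^m}{m!}K_m.
$$

*If* (9) *holds, in particular if $r$ has compact support, then for every $\mu>0$*

$$
u_t(\phi)=\pi^{-d/2}\beta^{d/2-1}\int_0^\infty e^{-\tau/\beta}B(\tau)\,d\tau.
$$

**Proof.** The diffusive part has density $(\beta/\pi)^{d/2}f_\beta$. Hence $(\pi/\beta)^{d/2}u_t$ is the function (3) for the symbol $\Psi^{\rm jump}$, which satisfies (P1) and (P2). Apply Theorems 2.3–2.5. $\square$

Equation (37) of [6] is written with the jumps reflected relative to (8). For that equation, replace $r$ by its reflection.

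## Appendix. Borel summability of the logarithm

This point is left open in [6], Section 2.5. It is an instance of the known stability of Borel summability under nonlinear operations (see [1] for reciprocals), and we include a direct argument.

We use the Nevanlinna–Sokal theorem [10]. Let $g$ be analytic on the disc $C_R=\{\Re\zeta^{-1}>R^{-1}\}$, and suppose that there are constants $L,s>0$ with

$$
\Big|g(\zeta)-\sum_{m<N}b_m\zeta^m\Big|\le Ls^NN!\,|\zeta|^N\qquad(\zeta\in C_R,\ N\ge0). \tag{12}
$$

Then $\sum_m b_m\tau^m/m!$ converges near $0$ and continues to an analytic function $\tilde B$ on $\{\operatorname{dist}(\tau,\mathbb R_+)<1/s\}$. Moreover, $g(\zeta)=\zeta^{-1}\int_0^\infty e^{-\tau/\zeta}\tilde B(\tau)\,d\tau$ on $C_R$.

**Proposition A.1.** *Under the hypotheses of Theorem 2.5, the series* (7) *is Borel summable to $\log h$ on some disc $C_R$.*

**Proof.** Put $\sigma=\kappa^{-2}$ and note that $M\ge1$. By (10), $|h^{(m)}|\le M\sigma^m(m!)^2$ on the right half-plane. In particular, $|h-1|\le1/4$ on $C_R$ for $R=1/(4M\sigma)$.

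Fix $\zeta\in C_R$ and $N\ge1$, and let $P(w)=\sum_{m\le N}h^{(m)}(\zeta)w^m/m!$. For $|w|\le1/(5M\sigma N)$, the inequality $m!\le N^m$ for $m\le N$ gives

$$
|P(w)-1|\le\frac14+\sum_{m\ge1}5^{-m}=\frac12,
$$

so $|\log P(w)|\le1$. The functions $\log P(w)$ and $\log h(\zeta+w)$ have the same $N$th derivative at $w=0$. Cauchy's inequality therefore yields

$$
\frac{|(\log h)^{(N)}(\zeta)|}{N!}\le(5M\sigma N)^N\le(5eM\sigma)^NN!.
$$

As $C_R$ is convex, these bounds show that all derivatives of $\log h$ extend continuously to $0$. Taylor's formula on the segment $[0,\zeta]$ then gives (12) for $g=\log h$, and Theorem 2.4 identifies the coefficients. $\square$
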